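\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bA}{\mathbb{A}}
\nc{\bP}{\mathbb{P}}
\nc{\bZ}{\mathbb{Z}}
\nc{\bGa}{\mathbb{G}_a}
\nc{\bGm}{\mathbb{G}_m}
\nc{\bQl}{\overline{\mathbb{Q}}_\ell}
\nc{\ok}{\overline{k}}
\nc{\cE}{\mathcal{E}}
\nc{\cL}{\mathcal{L}}
\nc{\cO}{\mathcal{O}}
\nc{\sC}{\mathscr{C}}
\nc{\fg}{\mathfrak{g}}
\nc{\fn}{\mathfrak{n}}
\nc{\fu}{\mathfrak{u}}
\nc{\rY}{\mathring{Y}}
\nc{\GL}{\mathrm{GL}}
\nc{\PGL}{\mathrm{PGL}}
\nc{\SO}{\mathrm{SO}}
\nc{\Sp}{\mathrm{Sp}}
\nc{\Bun}{\mathrm{Bun}}
\nc{\Aut}{\mathrm{Aut}}
\nc{\Stab}{\mathrm{Stab}}
\nc{\Lie}{\mathrm{Lie}}
\nc{\ad}{\mathrm{ad}}
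\nc{\Ht}{\mathrm{ht}}
\nc{\tr}{\mathrm{tr}}
\nc{\opp}{\mathrm{opp}}

\title{A short proof of the rigidity of hypergeometric automorphic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamgarpour, Xu and Yi attached hypergeometric automorphic data to classical groups, and proved their rigidity by a detailed study of each classical root system. We give a short proof of this theorem.

The argument has two parts. The first is a lemma on simple affine roots, valid in every type, which reduces rigidity to an upper bound for the dimension of one unipotent orbit. The second is the proof of this bound for classical groups, by a rank count. As a by-product, rigidity holds for every toric pair, as those authors expected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
The hypergeometric sheaves of Katz \cite{Katz} are among the basic examples of rigid local systems. Their automorphic counterparts were found by Heinloth--Ng\^o--Yun \cite{HNY} in the Kloosterman case, and by Kamgarpour--Yi \cite{KY} in general. Kamgarpour--Xu--Yi \cite{KXY} extended the wild case of the latter construction from $\GL_n$ to all classical groups. Their main theorem says that the resulting automorphic data are rigid in the sense of Yun \cite{Yun}. This is the property from which they obtain Hecke eigensheaves, and hence local systems on $\bGm$ for the dual group.

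The purpose of this article is to give a short and self-contained proof of that theorem. Apart from textbook facts on root systems and algebraic groups, we use only the Birkhoff decomposition for bundles on $\bP^1$, which is recalled in \S\ref{ss:bundles}.

\subsection{Hypergeometric automorphic data}\label{ss:intro data}
Let $k$ be a finite field of characteristic $p$, and $F=k(t)$. Let $G$ be a split classical group over $k$, that is, $\GL_{n+1}$ or an almost simple group of type $A_n$, $B_n$, $C_n$ or $D_n$. We suppose that $p$ exceeds the Coxeter number $h_G$. The data are built as follows; details are in \S\ref{s:data}.
\begin{itemize}
\item An admissible Levi subgroup $M$, with Coxeter number $d$, determines the parahoric subgroup $P\subset G(F_\infty)$ of the point $\check\rho/d$, with Moy--Prasad subgroups $P(i)$.
\item A generic functional for $M$ gives a linear form $\phi$ on $P(1)/P(2)$. Its connected stabilizer in the standard Borel subgroup $TU_0$ of $P/P(1)$ has the form $T_\phi U_\phi$.
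\item At $\infty$ one takes the group $J=T_\phi U_\phi P(1)$, with the character $\mu$ made of a character $\rho$ of $T_\phi(k)$ and of $\psi\circ\phi$, where $\psi$ is a non-trivial additive character of $k$.
\item At $0$ one takes an Iwahori subgroup $I^{\opp}$, with a character $\delta$ of $T(k)$.
\end{itemize}

Let $\Bun$ be the stack of $G$-bundles on $\bP^1$ with these level structures, and $\Omega$ its set of connected components. Let $\sC(\delta,\mu)$ be the space of compactly supported functions
\[
G(F)\backslash G(\bA_F)/\prod_{x\ne0,\infty}G(\cO_x)\longrightarrow\bQl
\]
on which $I^{\opp}(k)\times J(k)$ acts through $\delta\times\mu$. It is the direct sum of the subspaces $\sC_w(\delta,\mu)$ of functions supported on the component $w\in\Omega$. Let $Z$ be the center of $G$, let $Z_\phi=T_\phi\cap Z$, and let $Z_\phi^*$ be the set of characters of $\pi_0(Z_\phi)(k)$. For almost simple $G$, these are simply the characters of $Z_\phi(k)$.

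\begin{thm}[Theorems \ref{t:toric} and \ref{t:rigid}, Proposition \ref{p:functions}]\label{t:main}
Suppose that $\delta$ and $\rho$ are in general position (Definition \ref{d:general}).

\textnormal{(i)} Each component of $\Bun$ contains exactly one relevant bundle; that is, the data are rigid.

\textnormal{(ii)} If $\rho\delta$ is trivial on $Z_\phi(k)$, then each $\sC_w(\delta,\mu)$ is a direct sum of lines indexed by the finite set $Z_\phi^*$. Otherwise $\sC(\delta,\mu)=0$.
\end{thm}

This is \cite[Theorem 1]{KXY}. We have spelled out conventions on the center and on the components which that statement needs; see Remark \ref{r:conventions}.

\subsection{Strategy of the proof}
Everything takes place on the variety $Y=U_0/U_\phi$. By the Birkhoff decomposition, each bundle has the form $\cE(w,y)$, with $w$ in the Iwahori--Weyl group and $y\in Y$. The torus $T_\phi$ has an open orbit $\rY\subset Y$, and the general position condition says directly that $\cE(w,y)$ is irrelevant for $y\notin\rY$. The difficulty is to exclude the bundles with $y\in\rY$ and $w$ of positive length.

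Such a $w$ makes some simple affine root $a$ negative. Lemma \ref{l:key} gives an alternative for the root subgroup $U_a$. Either the functional attached to $y$ is non-zero on $U_a$, and then $\cE(w,y)$ is irrelevant as in the Kloosterman case. Or $U_a$ moves $y$ out of $\rY$; this does not change the bundle, which is therefore again irrelevant.

The lemma comes from one observation. The constant function $1$ is a positive combination of the affine roots in the support of $\phi$, so every simple affine root occurs in one of them. The same lemma computes the generic stabilizer of $T_\phi$ on $Y$. The existence of an open orbit is thereby reduced to an upper bound for $\dim Y$, and this bound is the only place where we use that $G$ is classical.

\subsection{Comparisons with previous works}
The case $M=G$ of Theorem \ref{t:main} is in \cite{HNY}, and the case of general linear groups is in \cite{KY}. For all classical groups, the only proof we know of is that of \cite[\S\S4--5]{KXY}. Jakob--Yun \cite{JY} give a general rigidity criterion for euphotic data, whose hypotheses on Hessenberg varieties have to be verified in each example.

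From \cite{KY,KXY} we keep the description of bundles by pairs $(w,y)$ and the division into cases. Cases 1, 2 and 4 in \S\ref{ss:proof rigid} are treated essentially as there, and Case 2 goes back to \cite{HNY}. Lemmas \ref{l:key} and \ref{l:bound} replace the following parts of \cite{KXY}:
\begin{itemize}
\item the determination, type by type, of the root system of $P/P(1)$, and the check that $\phi$ is non-zero on each irreducible summand of $P(1)/P(2)$ (\S4.1 there);
\item the classification of the weights of $T_\phi$ on $\Lie(U_0)$ and $\Lie(U_\phi)$ (\S\S4.2--4.4);
\item the construction of a complement to $U_\phi$, its commutation relations, and the list of $T_\phi$-orbits on it (\S\S4.5--4.7);
\item the explicit construction of one-parameter families of automorphisms (\S5.2).
\end{itemize}
Our argument also proves rigidity for all toric pairs, which is expected in \cite[Remark 20]{KXY}. It shows moreover that the numerical condition for being toric, noted there to be necessary, is sufficient.

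Two of our ideas have relatives elsewhere. That root subgroups connect the orbits of a toric variety is familiar from Demazure \cite{Dem}. Toric quotients of a Borel subgroup, such as our $Y$, appear in the work of Avdeev \cite{Avd} and Gandini--Pezzini \cite{GP} on solvable spherical subgroups. Our use of the constant function $1$ is close to the observation of Reeder--Yu \cite{RY} that semistable functionals occur only at barycenters; see also the appendix of \cite{KY}. No result of these works is needed below.

We do not revisit the construction of eigensheaves from rigidity \cite[Proposition 21]{KXY}, nor the comparison of their eigenvalues with opers \cite[Theorem 2]{KXY}. The description of relevant bundles on which they rely is contained in Theorem \ref{t:rigid}.

\subsection{Structure of the article}
Section \ref{s:data} contains the definitions and the precise statements. In \S\ref{s:toric} we prove the lemma on simple affine roots and the dimension bound. In \S\ref{s:rigid} we deduce rigidity and compute the space of automorphic functions. Numbered references to \cite{KXY} are to the arXiv version of January 2022.

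\subsection{Notations}
From now on, $G$ is any split connected reductive group over $k$ whose root system is irreducible, of rank $n$, and $p>h_G$. In particular $p\neq2$, and the non-zero Chevalley structure constants remain non-zero in $k$. We fix a split maximal torus $T$ and a Borel subgroup containing it. We write $W$ for the Weyl group, $\Ht$ for the height of a root, $\check\rho$ for the half-sum of the positive coroots, and $x_\alpha:\bGa\to G$ and $e_\alpha\in\fg$ for the root homomorphisms and root vectors. In the classical types we use the usual coordinates $\chi_i$, with simple roots $\alpha_i=\chi_i-\chi_{i+1}$ for $i<n$, and
\[
\alpha_n=\chi_n-\chi_{n+1},\quad \chi_n,\quad 2\chi_n,\quad \chi_{n-1}+\chi_n
\]
in types A, B, C, D respectively. Points are $\ok$-points unless otherwise indicated, and stabilizers carry their reduced structure. Characters of finite groups take values in $\bQl^\times$, with $\ell\neq p$.

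\section{Hypergeometric automorphic data}\label{s:data}

We follow the definitions of \cite[\S2]{KXY}, phrased in terms of affine roots. Let $M\ne T$ be a standard Levi subgroup with irreducible root system. Denote by $\Delta_M$ its set of simple roots and by $\theta_M$ its highest root, and put
\[
m=|\Delta_M|,\qquad r=n-m,\qquad d=\Ht(\theta_M)+1\ge2.
\]

\subsection{Recollections on affine roots}
Let $s=t^{-1}$. An \emph{affine root} is an affine function $a=\alpha+j$, where $j\in\bZ$ and $\alpha$ is a root, called the gradient of $a$. We put $e_a=s^je_\alpha$, $x_a(c)=x_\alpha(cs^j)$ and $U_a=x_a(\bGa)$, and we write $a(\tau)=\alpha(\tau)$ for $\tau\in T$. The \emph{degree} of $a$ is
\[
\deg a=d\cdot a(\check\rho/d)=\Ht(\alpha)+jd.
\]
Call $a$ \emph{positive} if $\deg a>0$, or if $\deg a=0$ and $\alpha>0$. These are the affine roots that are positive on the alcove containing $\check\rho/d+\varepsilon\check\rho$, for small $\varepsilon>0$. Let $\Pi$ be the set of simple affine roots of this alcove. It is linearly independent, and each positive affine root $b$ is a combination of its elements with coefficients in $\bZ_{\ge0}$. We say that $a\in\Pi$ \emph{occurs} in $b$ if its coefficient is non-zero. Since the root system of $G$ is irreducible,
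\begin{equation}\label{eq:one}
1=\sum_{a\in\Pi}n_aa,\qquad\text{with all }n_a>0.
\end{equation}

Let $P\supset P(1)\supset P(2)$ be the Moy--Prasad subgroups of the loop group at $\infty$ attached to $\check\rho/d$, indexed so that $U_a\subset P(i)$ if and only if $\deg a\geq i$. Then $P=L\ltimes P(1)$, where $L$ is generated by $T$ and the $U_a$ of degree $0$. As $d\ge2$, the $L$-module $V=P(1)/P(2)$ has the basis $\{e_b\mid\deg b=1\}$. Let $U_0$ be the product of the $U_a$ with $a$ positive of degree $0$, and $\fu_0$ its Lie algebra. Then $B_0=TU_0$ is a Borel subgroup of $L$, whose simple roots are the elements of
\[
\Pi_0=\{a\in\Pi\mid\deg a=0\}.
\]
The Iwahori subgroup of our alcove is $I=B_0P(1)$. The opposite Iwahori subgroup $I^{\opp}$, in the loop group at $0$, is the one containing $T$ and the $U_a$ with $a$ negative.

\subsection{Toric pairs}
The affine roots in $\Pi_M=\Delta_M\cup\{1-\theta_M\}$ have degree $1$. Fix a \emph{generic functional} $\phi\in V^*(k)$; this means that $\phi(e_b)\ne0$ exactly when $b\in\Pi_M$. Let $T_\phi$, $U_\phi$, $B_\phi$ be the neutral components of the stabilizers of $\phi$ in $T$, $U_0$, $B_0$. Thus $T_\phi$ is the connected center of $M$, and $Z_\phi=T_\phi\cap Z$ satisfies
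\begin{equation}\label{eq:r}
\dim T_\phi/Z_\phi=r.
\end{equation}

\begin{lem}\label{l:stab}
The stabilizer of $\phi$ in $U_0$ is connected, and $B_\phi=T_\phi U_\phi$.
\end{lem}
\begin{proof}
Choose a cocharacter $\lambda$ of $T$ which is zero on $\Delta_M$ and positive on the other simple roots of $G$. It fixes $\phi$. No root of $M$ has height divisible by $d$, so $\lambda$ is positive on all roots of $U_0$. If $\tau u\in TU_0$ fixes $\phi$, then so do the elements $\tau\cdot\lambda(c)u\lambda(c)^{-1}$ and their limit $\tau$ as $c\to0$. Both assertions follow.
\end{proof}

Put $Y=U_0/U_\phi$. The group $U_0$ acts on $Y$ by left translation, and $T_\phi$ acts by conjugation.

\begin{defe}
The pair $(G,M)$ is \emph{toric} if $T_\phi$ has an open orbit on $Y$, with stabilizers finite modulo $Z_\phi$. For classical $G$, the Levi subgroup $M$ is \emph{admissible} if $\Delta_M=\{\alpha_{r+1},\dots,\alpha_n\}$, with $m\ge3$ in type D.
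\end{defe}

\begin{thm}\label{t:toric}
\textnormal{(i)} The pair $(G,M)$ is toric if and only if $\dim Y\le r$.

\textnormal{(ii)} If $G$ is classical and $M$ is admissible, then $(G,M)$ is toric.
\end{thm}

Part (ii) is \cite[Theorem 13]{KXY}. Both parts are proved in \S\ref{s:toric}.

\subsection{The moduli stack of bundles}\label{ss:bundles}
Let $J=B_\phi P(1)$, and let $\Bun$ be the stack of $G$-bundles on $\bP^1$ with level $I^{\opp}$ at $0$ and level $J$ at $\infty$. Let $I^-=I^{\opp}\cap G(\ok[s,s^{-1}])$, so that $I^-\cap I=T$. Let $\widetilde W=X_*(T)\rtimes W$, and let $\Omega\subset\widetilde W$ be the stabilizer of $\Pi$. We represent each $w\in\widetilde W$ by an element of $N_G(T)(k[s,s^{-1}])$, so that $wU_aw^{-1}=U_{wa}$. The elements of $\Omega$ normalize $I^-$.

We use the following standard facts on bundles with level $I^{\opp}$ at $0$ and $I$ at $\infty$, valid over $k$ and over $\ok$ \cite[Proposition 1.1]{HNY}. Every such bundle is trivial on $\bP^1-\{\infty\}$; one has the Birkhoff decomposition
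\begin{equation}\label{eq:birkhoff}
G(\ok(\!(s)\!))=\bigsqcup_{w\in\widetilde W}I^-wI;
\end{equation}
and the elements of $\Omega$ give one bundle on each connected component of the moduli stack.

Since $I/J$ is connected, $\Omega$ also indexes the components of $\Bun$. The isomorphism classes of points of $\Bun$ are the double cosets $I^-gJ$, and the bundle $\cE_g$ defined by $g$ has
\[
\Aut(\cE_g)=J\cap g^{-1}I^-g.
\]
We have homomorphisms $I^{\opp}\to T$ and $J\to T_\phi\times\bGa$, the second sending $\tau uv\in T_\phi U_\phi P(1)$ to $(\tau,\phi(v))$. Applying them to $ghg^{-1}$ and to $h$, for $h\in\Aut(\cE_g)$, we get a homomorphism
\[
\pi_g:\Aut(\cE_g)\longrightarrow T\times T_\phi\times\bGa.
\]

Fix characters $\delta$ of $T(k)$, $\rho$ of $T_\phi(k)$ and $\psi\ne1$ of $k$. The character $\mu$ of $J(k)$ is the pullback of $\rho\times\psi$. Let $\cL=\cL_\delta\boxtimes\cL_\rho\boxtimes\cL_\psi$ be the rank one local system on $T\times T_\phi\times\bGa$ obtained from the Lang covering through $\delta\times\rho\times\psi$. The Lang covering of a connected $k$-group $H$ is geometrically connected, has Galois group $H(k)$, and is functorial in $H$. Hence, for a $k$-homomorphism $\pi:H\to T\times T_\phi\times\bGa$,
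\begin{equation}\label{eq:lang}
\pi^*\cL\text{ is constant over }\ok\iff(\delta\times\rho\times\psi)\circ\pi\text{ is trivial on }H(k).
\end{equation}

\begin{defe}
The pairs $(I^{\opp},\delta)$ and $(J,\mu)$ form the \emph{hypergeometric automorphic data}. A bundle $\cE_g$ is \emph{relevant} if $\pi_g^*\cL$ is constant on $\Aut(\cE_g)^\circ$. The data are \emph{rigid} if each component of $\Bun$ contains exactly one relevant bundle up to isomorphism.
\end{defe}

\subsection{Rigidity}
Suppose that $(G,M)$ is toric, and let $\rY\subset Y$ be the open orbit. For $y\in Y$ put $S_y=\Stab_{T_\phi}(y)^\circ$. Like every subtorus of a split torus, it is defined over $k$. For $w\in\widetilde W$ put $\delta^w(\tau)=\delta(w\tau w^{-1})$; this depends only on the image of $w$ in $W$.

\begin{defe}\label{d:general}
The characters $\delta$ and $\rho$ are \emph{in general position} if $\rho\delta$ is trivial on $Z^\circ(k)$, and $\rho\delta^w$ is non-trivial on $S_y(k)$ for all $y\in Y-\rY$ and $w\in W$.
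\end{defe}

For $w\in\widetilde W$ and $y=uU_\phi\in Y$, let $\cE(w,y)$ be the bundle given by the double coset $I^-wuJ$. The next two statements are proved in \S\ref{s:rigid}. Together with Theorem \ref{t:toric}(ii), they give Theorem \ref{t:main}.

\begin{thm}\label{t:rigid}
Let $(G,M)$ be any toric pair, and fix $y_0\in\rY$.

\textnormal{(i)} The bundles $\cE(w,y_0)$ with $w\in\Omega$ have automorphism group $Z_\phi$. The automorphism group of any other bundle is infinite modulo $Z_\phi$.

\textnormal{(ii)} If $\delta$ and $\rho$ are in general position, then the relevant bundles are exactly the $\cE(w,y_0)$ with $w\in\Omega$. In particular, the data are rigid.
\end{thm}

\begin{prop}\label{p:functions}
Let $(G,M)$ be toric, let $\delta$ and $\rho$ be in general position, and let $w\in\Omega$. If $\rho\delta$ is trivial on $Z_\phi(k)$, then $\sC_w(\delta,\mu)$ is a direct sum of lines indexed by $Z_\phi^*$. Otherwise it is zero.
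\end{prop}

\begin{rem}\label{r:conventions}
Our wording differs from that of \cite{KXY} at two points.

(i) Definition 17 of \cite{KXY} asks that $\rho\ne\delta^w$ on $S_y$ for all $y$. The open orbit has to be left out, since for almost simple $G$ its $S_y$ is trivial. The proof in \cite[\S5.3]{KXY} uses only the other orbits, and uses the condition in the form $\rho\delta^w\ne1$; inverting $\delta$ exchanges the two forms. Our condition on $Z^\circ$ is empty for almost simple $G$. In general no bundle is relevant without it, because $Z^\circ$ lies in every automorphism group.

(ii) Theorem 1(ii) of \cite{KXY} mentions neither the components nor the restriction of $\rho\delta$ to $Z_\phi(k)$. Proposition \ref{p:functions} shows that both matter. For instance, if $G=M=\PGL_{n+1}$, then $Z_\phi=1$ while $\dim\sC(\delta,\mu)=n+1$. For simply connected $G$ there is only one component.
\end{rem}

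\section{Simple affine roots and toric pairs: Proof of Theorem \ref{t:toric}}\label{s:toric}

In this section we do not assume that $(G,M)$ is toric.

\subsection{Coordinates on $Y$}
For $y=uU_\phi\in Y$ and an affine root $b$ of degree $1$, put
\[
y_b=\phi(u^{-1}\cdot e_b).
\]
These are regular functions on $Y$, and
\begin{equation}\label{eq:weight}
(\tau y)_b=b(\tau)^{-1}y_b\qquad(\tau\in T_\phi).
\end{equation}
Let $\Sigma$ be the set of those $b$ for which $y\mapsto y_b$ is not identically zero. Taking $u=1$ shows that $\Pi_M\subset\Sigma$. Define
\[
\rY=\{y\in Y\mid y_b\ne0\text{ for all }b\in\Sigma\}.
\]
This is a dense open $T_\phi$-stable subset of the irreducible variety $Y$. For toric pairs it is the open orbit, by Corollary \ref{c:orbit} below, so the notation is consistent.

\begin{lem}\label{l:key}
Each simple affine root $a\in\Pi$ satisfies one of the following.

\textnormal{(a)} $a\in\Sigma$.

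\textnormal{(b)} $a\in\Pi_0$, it is a difference of two elements of $\Sigma$, and no $U_a$-orbit on $Y$ is contained in $\rY$.
\end{lem}

\begin{proof}
\emph{Step 1. If $b\notin\Pi$ is an affine root of degree $1$, then $b-a'$ is an affine root for some $a'\in\Pi_0$.}

The gradient of $b$ is non-zero, so it makes an acute angle with the gradient of some $a''\in\Pi$ occurring in $b$. The difference $b-a''$ is non-zero of degree $0$ or $1$. It is not constant, since an integer $j$ has degree $jd$. The two gradients are therefore distinct, and their difference is a root \cite[VI, \S1.3]{Bou}. Thus $b=a''+(b-a'')$ is a sum of two positive affine roots, of degrees $0$ and $1$ in some order, and so $e_b\in[\fu_0,V]$. As the $e_{a'}$ with $a'\in\Pi_0$ generate the Lie algebra $\fu_0$, we have $[\fu_0,V]=\sum_{a'\in\Pi_0}[e_{a'},V]$. The claim follows.

\emph{Step 2. If $b\in\Sigma$, $a'\in\Pi_0$ and $b-a'$ is an affine root, then $b-a'\in\Sigma$ and $a'$ satisfies \textnormal{(b)}.}

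Write $[e_{a'},e_{b-a'}]=Ne_b$ with $N\ne0$. For $y\in\rY$, the polynomial
\[
c\longmapsto(x_{a'}(c)y)_{b-a'}=y_{b-a'}-Ny_b\,c+(\text{higher order terms})
\]
is not constant, since $y_b\ne0$. Hence $b-a'\in\Sigma$. Moreover the polynomial has a zero $c\in\ok$, and then $x_{a'}(c)y\notin\rY$.

\emph{Step 3. Conclusion.}

The identity $1=(1-\theta_M)+\theta_M$ expresses $1$ as a linear combination of elements of $\Pi_M$. By \eqref{eq:one}, $a$ occurs in one of them. Among the elements of $\Sigma\supset\Pi_M$ in which $a$ occurs, choose $b$ with the smallest sum of coefficients with respect to $\Pi$. If $b\in\Pi$, then $b=a$ and (a) holds. Otherwise, Steps 1 and 2 give $a'\in\Pi_0$ satisfying (b), with $b-a'\in\Sigma$. By minimality $a$ does not occur in $b-a'$, so $a'=a$.
\end{proof}

\subsection{Proof of Theorem \ref{t:toric}(i)}
If $(G,M)$ is toric, then $\dim Y=r$ by \eqref{eq:r}. The converse is contained in the following.

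\begin{cor}\label{c:orbit}
The stabilizer in $T_\phi$ of each point of $\rY$ is $Z_\phi$. If $\dim Y\le r$, then $\rY$ is a single orbit, and $\dim S_y>\dim Z_\phi$ for all $y\notin\rY$.
\end{cor}
\begin{proof}
Suppose that $\tau\in T_\phi$ fixes a point of $\rY$. By \eqref{eq:weight}, $b(\tau)=1$ for all $b\in\Sigma$. By Lemma \ref{l:key}, $a(\tau)=1$ for all $a\in\Pi$, so $\tau$ is central. Conversely, $Z_\phi$ acts trivially on $Y$.

By \eqref{eq:r}, all orbits in $\rY$ now have dimension $r$. If $\dim Y\le r$, they are open in the irreducible variety $Y$, so they coincide, and all other orbits have smaller dimension.
\end{proof}

\subsection{Proof of Theorem \ref{t:toric}(ii)}
By part (i), it remains to prove the following bound.

\begin{lem}\label{l:bound}
If $G$ is classical and $M$ is admissible, then $\dim Y\le r$.
\end{lem}
\begin{proof}
The action of $U_0$ on $V$ depends only on the adjoint group of $G$. So we may take $G$ to be $\GL_{n+1}$, $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$, with $T$ diagonal and the Borel subgroup upper triangular. Grade $\fg=\bigoplus_{i\in\bZ/d}\fg_i$ by height modulo $d$. Setting $s=1$ identifies $V$ with $\fg_1$. It also identifies $U_0$ with the group of unipotent upper triangular elements of $G$ fixed under conjugation by $\check\rho(\zeta)$, where $\zeta$ is a primitive $d$-th root of unity. Since $p\ne2$, the trace form on $\fg$ is non-degenerate, and $\phi(v)=\tr(Xv)$ for a linear combination $X\in\fg_{-1}$ of root vectors of $M$.

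The Cayley transform $\xi\mapsto(1+\xi)(1-\xi)^{-1}$ is an injective morphism $\fu_0\to U_0$. If $\xi$ commutes with $X$, then so does its image, which therefore fixes $\phi$. Hence $\dim U_\phi\ge\dim\ker(\ad X|_{\fu_0})$, that is,
\begin{equation}\label{eq:cayley}
\dim Y\le\dim[X,\fu_0].
\end{equation}

The roots of $M$ are the roots involving only the $\chi_j$ with $j>r$. For $1\le i\le r$, let $R_i$ be the set of roots lying in $\chi_i+\sum_{j>r}\bZ\chi_j$, and let $\fn_i$ be the sum of their root spaces. It is stable under $\ad X$. A positive root which belongs neither to $M$ nor to any $R_i$ has the form $\chi_i\pm\chi_j$ with $i,j\le r$. Its sum with a root of $M$ is never a root or zero, so its root space commutes with $X$. As $\fu_0$ contains no root space of $M$, we get
\[
[X,\fu_0]=\sum_{i=1}^r[X,\fn_i\cap\fg_0],\qquad\text{where}\quad[X,\fn_i\cap\fg_0]\subset\fn_i\cap\fg_{-1}.
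\]
The heights of the roots in $R_i$ are as follows, up to a common shift.
\[
\begin{array}{c|c|c|l}
\text{type}&d&R_i\quad(j>r)&\text{heights}\\ \hline
\mathrm{A}&m+1&\chi_i-\chi_j&0,1,\dots,d-1\\
\mathrm{B}&2m&\chi_i\pm\chi_j,\ \chi_i&0,1,\dots,d\\
\mathrm{C}&2m&\chi_i\pm\chi_j&0,1,\dots,d-1\\
\mathrm{D}&2m-2&\chi_i\pm\chi_j&0,1,\dots,d,\text{ with }d/2\text{ twice}
\end{array}
\]
Modulo $d$, the only repeated values are $0$ in types B and D, and $d/2$ in type D, where $d\ge4$. So two consecutive residues are never both repeated, and one of $\fn_i\cap\fg_0$ and $\fn_i\cap\fg_{-1}$ is a line. Thus $\dim[X,\fn_i\cap\fg_0]\le1$ for each $i$, and \eqref{eq:cayley} gives $\dim Y\le r$.
\end{proof}

The next two remarks are not needed for the proof of Theorem \ref{t:main}.

\begin{rem}
For the four matrix groups above, we recover the explicit form of general position given in \cite[\S2.5]{KXY}. Here $T_\phi=Z^\circ T_1\cdots T_r$, where $T_i$ is the $i$-th coordinate subtorus. As $\dim Y=r$, the inequalities in the last proof are equalities. The tangent space of $Y$ at its base point is therefore $[X,\fu_0]$, with weights $\chi_1,\dots,\chi_r$ (in type A, replace $\chi_i$ by $\chi_i-\chi_{n+1}$). The variety $Y$ is affine, and the cocharacter $\lambda$ of Lemma \ref{l:stab} contracts it to the base point. By the graded Nakayama lemma, $Y$ embeds equivariantly as a closed subvariety of this tangent space, so it equals it by dimension. The $S_y$ with $y\notin\rY$ are thus the tori $Z^\circ\prod_{i\in A}T_i$ with $\varnothing\ne A\subset\{1,\dots,r\}$. Given the condition on $Z^\circ$, general position means that $\rho\delta^w$ is non-trivial on $T_i(k)$ for all $i\le r$ and $w\in W$.
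\end{rem}

\begin{rem}
The introduction of \cite{KXY} also allows $d=2$ in type D, although no admissible Levi subgroup gives this value. To include it, take $\Delta_M=\{\alpha_{n-1},\alpha_n\}$ and $\Pi_M=\Delta_M\cup(1-\Delta_M)$, and choose $\phi$ with support $\Pi_M$ such that the matrix $X$ has rank two. Then $\fn_i$ is the standard representation of $\mathfrak{so}_4$, and $X$ exchanges its two graded pieces by maps of rank one. This replaces the table, and all other proofs in this article apply unchanged.
\end{rem}

\section{Rigidity for toric pairs: Proof of Theorem \ref{t:rigid} and Proposition \ref{p:functions}}\label{s:rigid}

Let $(G,M)$ be a toric pair.

\subsection{The bundles $\cE(w,y)$}
We have $I=TU_0P(1)$, $wTw^{-1}\subset I^-$ and $P(1)\subset J$. So by \eqref{eq:birkhoff}, every bundle is isomorphic to some $\cE(w,y)$. There are two ways of changing $y$ without changing the double coset:
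\begin{align}
\cE(w,\tau y)&\simeq\cE(w,y)&&\text{for }\tau\in T_\phi,\label{eq:move T}\\
\cE(w,x_a(c)y)&\simeq\cE(w,y)&&\text{for }a\in\Pi_0\text{ with }wa\text{ negative}.\label{eq:move U}
\end{align}
The first holds because $w\tau w^{-1}\in I^-$ and $\tau\in J$, and the second because $wU_aw^{-1}\subset I^-$.

Write $y=uU_\phi$. For $\tau\in T$, the element $u^{-1}\tau u=(u^{-1}\tau u\tau^{-1})\tau$ of $U_0T$ lies in $J\cap B_0=U_\phi T_\phi$ if and only if $\tau\in T_\phi$ and $\tau y=y$. Therefore
\begin{equation}\label{eq:torus}
J\cap u^{-1}Tu=u^{-1}\,\Stab_{T_\phi}(y)\,u\ \subset\ \Aut(\cE_{wu}).
\end{equation}

\subsection{Proof of Theorem \ref{t:rigid}}\label{ss:proof rigid}
Let $\cE=\cE_{wu}=\cE(w,y)$ and $\pi=\pi_{wu}$. We prove both parts at once; general position is used only in the assertions about relevance. If $w\notin\Omega$, choose $a\in\Pi$ such that $wa$ is negative. By Lemma \ref{l:key}, there are four cases.

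\emph{Case 1: $y\notin\rY$.}
By \eqref{eq:torus}, $\Aut(\cE)$ contains the torus $u^{-1}S_yu$, which is infinite modulo $Z_\phi$ by Corollary \ref{c:orbit}. For $\tau\in S_y$ we have $\pi(u^{-1}\tau u)=(w\tau w^{-1},\tau,0)$. Since $\rho\delta^w$ is non-trivial on $S_y(k)$, the bundle $\cE$ is irrelevant by \eqref{eq:lang}.

\emph{Case 2: $y\in\rY$, $w\notin\Omega$, and $a\in\Sigma$.}
Here $u^{-1}U_au\subset P(1)$ and $wU_aw^{-1}\subset I^-$, so $\Aut(\cE)$ contains $u^{-1}U_au\simeq\bGa$. We have $\pi(u^{-1}x_a(c)u)=(1,1,y_ac)$ with $y_a\ne0$. As $\cL_\psi$ is not constant, $\cE$ is irrelevant.

\emph{Case 3: $y\in\rY$, $w\notin\Omega$, and $a$ satisfies Lemma \ref{l:key}\textnormal{(b)}.}
There is $c\in\ok$ with $x_a(c)y\notin\rY$. By \eqref{eq:move U}, $\cE$ is isomorphic to a bundle treated in Case 1.

\emph{Case 4: $y\in\rY$ and $w\in\Omega$.}
By \eqref{eq:move T}, $\cE\simeq\cE(w,y_0)$. Since $w$ normalizes $I^-$, we have $\Aut(\cE)=J\cap u^{-1}I^-u$. As $uJu^{-1}\subset I$ and $I\cap I^-=T$, this group is $J\cap u^{-1}Tu$, which equals $Z_\phi$ by \eqref{eq:torus} and Corollary \ref{c:orbit}. Its neutral component is $Z^\circ$, and $\rho\delta$ is trivial on $Z^\circ(k)$. So $\cE$ is relevant by \eqref{eq:lang}.

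The bundles $\cE(w,y_0)$ with $w\in\Omega$ lie one on each component of $\Bun$. This proves the theorem. \qed

\subsection{Proof of Proposition \ref{p:functions}}
Bundles over $k$ are trivial away from $\infty$ (\S\ref{ss:bundles}). Hence restriction to $G(F_\infty)$ identifies $\sC(\delta,\mu)$ with the space of functions $f$, supported on finitely many double cosets, such that
\begin{equation}\label{eq:equivariance}
f(\gamma gj)=\delta(\gamma)^{-1}f(g)\mu(j)\qquad(\gamma\in I^-(k),\ j\in J(k)).
\end{equation}
If $f(g)\ne0$, then \eqref{eq:equivariance} gives $\delta(ghg^{-1})\mu(h)=1$ for all $h\in\Aut(\cE_g)(k)$, so $\cE_g$ is relevant by \eqref{eq:lang}. By \eqref{eq:birkhoff} over $k$ and Cases 1--3 above, a function in $\sC_w(\delta,\mu)$ is therefore supported on the double cosets of the elements $wu$ with $u\in U_0(k)$ and $uU_\phi\in\rY$.

Since $w\in\Omega$ and $I^-\cap I=T$, each element of $I^-(k)wI(k)$ can be written uniquely as $\gamma wuv$, with $\gamma\in I^-(k)$, $u\in U_0(k)$ and $v\in P(1)(k)$. On this set, equivariance under $I^-(k)$ and $P(1)(k)$ means that
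\[
f(\gamma wuv)=\delta(\gamma)^{-1}\,\bar f(u)\,\psi(\phi(v))
\]
for some function $\bar f$ on $U_0(k)$. Invariance under $U_\phi(k)$ means that $\bar f$ descends to $U_0(k)/U_\phi(k)$, which equals $Y(k)$ by Lang's theorem. Adding equivariance under $T_\phi(k)$, we obtain
\[
\sC_w(\delta,\mu)\simeq\bigl\{\bar f:\rY(k)\to\bQl\ \big|\ \bar f(\tau y)=(\rho\delta^w)(\tau)^{-1}\bar f(y)\text{ for all }\tau\in T_\phi(k)\bigr\}.
\]

By Corollary \ref{c:orbit}, the torus $\overline T=T_\phi/Z_\phi$ acts simply transitively on $\rY$. By Lang's theorem $\rY$ has a $k$-point, and the choice of one identifies $\rY(k)$ with $\overline T(k)$. The space above then has a basis consisting of the characters of $\overline T(k)$ whose pullback to $T_\phi(k)$ is $(\rho\delta^w)^{-1}$. Lang's theorem also gives the exact sequence
\[
1\to Z_\phi(k)\to T_\phi(k)\to\overline T(k)\to H^1(k,\pi_0(Z_\phi))\to1.
\]
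Since $\delta^w=\delta$ on the center, such characters exist if and only if $\rho\delta$ is trivial on $Z_\phi(k)$. In that case they form a torsor under the character group of $H^1(k,\pi_0(Z_\phi))$. Finally, $H^1(k,\pi_0(Z_\phi))$ and $\pi_0(Z_\phi)(k)$ are the cokernel and the kernel of the $(|k|-1)$-th power map on the finite abelian group $\pi_0(Z_\phi)$, so they are isomorphic. The basis is thus in bijection with $Z_\phi^*$. \qed

\end{document}
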